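\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\EX}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Tight Bounds for Delayed-Clairvoyant and Non-Clairvoyant\\ Flow Time Scheduling on Identical Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider preemptive online scheduling of $n$ jobs on $m$ identical machines with the objective of total flow time. In the \emph{$\alpha$-clairvoyant} model, the processing time of a job is revealed after an $\alpha$-fraction of the job has been processed. For one machine and $\alpha<1$, Lindermayr and Schl\"oter gave an $\cO(\frac1{1-\alpha})$-competitive algorithm, and Gupta et al.\ (FOCS'25) showed that the optimal deterministic ratio is $\lceil\frac1{1-\alpha}\rceil$.

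We treat every $m$ and every $\alpha\in[0,1]$. We give a randomized algorithm with competitive ratio $\cO(\min\{\frac1{1-\alpha},\log\frac nm\}+\log\min\{P,\frac nm\})$, where $P$ is the ratio of the largest to the smallest processing time. In the non-clairvoyant case $\alpha=1$, this is the optimal bound $\cO(\log\frac nm)$, which removes a factor of $\log n$ from the bound of Becchetti and Leonardi (JACM'04). For $\alpha<1$, $m\ge2$ and large $P$, we show that the optimal ratio is $\Theta(\frac1{1-\alpha}+\log P)$ with randomization and $\Theta(\frac{\log P}{1-\alpha})$ without it. On one machine, in contrast, we prove that the optimal randomized ratio is exactly $\lceil\frac1{1-\alpha}\rceil$.
\end{abstract}

\section{Introduction}

We consider a basic problem of online scheduling. Jobs are released over time and must be processed on $m$ identical machines. A job can be interrupted and resumed later on any machine, but it cannot use two machines at once. The \emph{flow time} of a job is the length of the period from its release to its completion, and we want to minimize the sum of the flow times. An algorithm is \emph{$\rho$-competitive} if, on every instance fixed in advance, its expected total flow time is at most $\rho$ times the offline optimum $\OPT$. We write $n$ for the number of jobs and $P$ for the ratio of the largest to the smallest processing time. In asymptotic bounds, $\log x$ stands for $\max\{1,\log_2x\}$.

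The achievable ratio depends on when the algorithm learns the processing time of a job:
\begin{description}
\itemsep0pt
\item[At its release (clairvoyant):] The Shortest-Remaining-Processing-Time rule is optimal on one machine~\cite{Sch68}. For $m\ge2$, Leonardi and Raz~\cite{LR07} proved that it is $\cO(\log\min\{P,\frac nm\})$-competitive, and that every randomized algorithm has ratio $\Omega(\log P)$ and $\Omega(\log\frac nm)$.
\item[At its completion (non-clairvoyant):] On one machine, the optimal randomized ratio is $\Theta(\log n)$ \cite{MPT94,KP03,BL04}. For $m\ge2$, the best known bound is $\cO(\log n\cdot\log\min\{P,\frac nm\})$, due to Becchetti and Leonardi~\cite{BL04}.
\item[In between ($\alpha$-clairvoyant):] A job $j$ of processing time $p_j$ emits a \emph{signal}, which reveals $p_j$, when it has received $\alpha p_j$ units of processing~\cite{YT17}. For one machine and $\alpha<1$, Lindermayr and Schl\"oter~\cite{LS26} gave an $\cO(\frac1{1-\alpha})$-competitive algorithm. Gupta, Kaplan, Lindermayr, Schl\"oter and Yingchareonthawornchai~\cite{GKL25,GKL26a} sharpened the ratio to $\lceil\frac1{1-\alpha}\rceil$ and showed that this is optimal for deterministic algorithms.
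\end{description}

On several machines an algorithm faces two obstacles at once: it does not know the processing times, and it cannot concentrate its capacity on one job. The bound of Becchetti and Leonardi multiplies the losses that the two obstacles cause. We show that, with randomization, these losses only add up.

\subsection{Our Results}

Our main theorem covers any number of machines and the whole range of $\alpha$. We read $\frac1{1-\alpha}$ as $\infty$ if $\alpha=1$.

\begin{theorem}\label{thm:main}
For every $\alpha\in[0,1]$ and $m\ge1$, there is a randomized $\alpha$-clairvoyant algorithm for total flow time on $m$ identical machines with competitive ratio
\[
\cO\Big(\min\Big\{\frac1{1-\alpha},\ \log\frac nm\Big\}+\log\min\Big\{P,\ \frac nm\Big\}\Big).
\]
\end{theorem}

The algorithm knows neither $n$ nor $P$. As is common for multilevel feedback algorithms, it is given some positive lower bound on the processing times; the guarantee does not depend on how accurate this bound is. The endpoint $\alpha=1$ closes the gap left in~\cite{BL04}.

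\begin{corollary}\label{cor:nc}
For every $m\ge1$, the optimal competitive ratio of randomized non-clairvoyant algorithms for total flow time on $m$ identical machines is $\Theta(\log\frac nm)$.
\end{corollary}

For $m\ge2$, this is the same order as for clairvoyant algorithms. Theorem~\ref{thm:main} is also tight in terms of $\alpha$ and $P$, and no deterministic algorithm can match it.

\begin{theorem}\label{thm:parallel}
Let $m\ge2$, $\alpha\in[0,1)$ and $P\ge(1-\alpha)^{-3}$. On instances whose processing times differ by a factor of at most $P$, the optimal competitive ratio of $\alpha$-clairvoyant algorithms is $\Theta(\frac1{1-\alpha}+\log P)$ for randomized algorithms and $\Theta(\frac{\log P}{1-\alpha})$ for deterministic algorithms.
\end{theorem}

On one machine, the term $\log P$ is unnecessary by~\cite{LS26,GKL25}, and the remaining question is whether randomization beats $\lceil\frac1{1-\alpha}\rceil$. The known randomized lower bounds are $\Omega(\frac1{1-\alpha})$, $1+\alpha$ and, for $\alpha>0$, $\frac32$~\cite{LS26,GKL25}. We show that randomization does not help at all.

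\begin{theorem}\label{thm:single}
For every $\alpha\in[0,1)$, every randomized $\alpha$-clairvoyant algorithm on one machine has competitive ratio at least $\lceil\frac1{1-\alpha}\rceil$. Hence the algorithm of~\cite{GKL25} is exactly optimal among randomized algorithms.
\end{theorem}

\subsection{Further Related Work}

If jobs come with estimates of distortion $\mu$, the optimal ratio on one machine is $\Theta(\mu)$~\cite{GKPW26}, and $\cO(\mu\log P)$ is known for identical machines~\cite{APT22}. On one machine, estimates that arrive before an $\alpha$-fraction of the job is done give the ratio $\Theta(\frac\mu{1-\alpha})$~\cite{GKL26b}. For deterministic non-clairvoyant algorithms that do not know $n$, the optimal ratio on one machine is $\Theta(n^{\sqrt2-1})$, and the upper bound extends to identical machines~\cite{BELS26}.

Several of our ingredients come from earlier work. Exponentially perturbed quanta are the idea behind randomized multilevel feedback~\cite{KP03,BL04}, and comparing volumes level by level is standard~\cite{LR07,BL04}. Ending the promotions of a job once its size is known is done in~\cite{GKL26b}. Keeping a constant fraction of the jobs untouched is done in~\cite{GKPW26,GKL26b}. Our \emph{flushes} resemble the restarts of~\cite{BELS26}, which also move jobs after another group has received a fixed amount of processing. Geometrically distributed processing times appear in the lower bound of~\cite{LS26}, which goes back to~\cite{MPT94}. The new algorithmic step is to use flushes against the backlog caused by parallelism, together with a sampling procedure that certifies the flushed jobs.

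\subsection{Organization}

Section~\ref{sec:algo} describes the algorithm, and Section~\ref{sec:analysis} proves Theorem~\ref{thm:main}. Appendix~\ref{app:det} gives the deterministic upper bound. Appendix~\ref{app:lb} contains the lower bounds and completes the proofs of Corollary~\ref{cor:nc} and Theorems~\ref{thm:parallel} and~\ref{thm:single}.

\section{The Algorithm}\label{sec:algo}

We number the jobs $1,\dots,n$ in order of their release dates $r_j$. By shifting and scaling time, we assume $r_j>0$ and $p_j\ge1$. A schedule gives each available job a rate in $[0,1]$, and the rates sum to at most $m$. We write $y_j(t)$ for the processing that $j$ has received by time $t$, $p_j(t)=p_j-y_j(t)$ for its remaining processing time, and $A(t)$ for the set of released and unfinished jobs. \emph{Capacity} means machine time.

Let $\eps=1-\alpha$. An algorithm that has seen a signal can simulate any later signal. In the upper bounds we may therefore assume $\alpha\ge\frac12$, which changes $1/\eps$ by a factor of at most $2$.

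\paragraph{Intuition}
The jobs are arranged in levels $k=0,1,2,\dots$, and lower levels have priority. Let $\lambda_k=2^k$. A job in level $k$ is \emph{large} if its remaining processing time is at least $\lambda_k$, and \emph{small} otherwise. A job is promoted after about $L\lambda_k$ units of processing, where $L=\cO(\min\{1/\eps,\log\frac nm\})$, and this makes it very likely to be large in its next level.

A volume argument bounds the number of large jobs, provided that we are not far behind the optimum on the levels up to $k$. We fall behind when these levels hold fewer than $m$ jobs. The backlog can grow to $mL\lambda_k$ and later be spread over $mL$ jobs in every level, which leads to a product of the two losses. We cap the backlog at $\cO(m\lambda_k)$ by occasionally \emph{flushing} the few jobs of a level to the next one.

Flushed jobs need not be large. However, they arrive slowly compared to the capacity that their new level is offered. The level can thus afford to test random samples of its jobs. Either many tested jobs leave, or the test certifies an untouched set of \emph{witnesses}, many of which are large.

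\paragraph{Algorithm Description}
Let $N_k(t)$ be the number of jobs in level $k$, and define $N_{<k}$ and $N_{\le k}$ accordingly. Level $k$ is \emph{offered} $\mu_k(t)=(m-N_{<k}(t))^+$ machines and uses $\min\{\mu_k(t),N_k(t)\}$ of them. Let $\sigma_k(t)=\int_0^t\mu_k(s)\,ds$ be the capacity offered to it so far. Jobs enter levels in three ways.

\begin{itemize}
\item \textbf{Release.} A released job enters level $0$.
\item \textbf{Promotion.} Let $\delta=10^{-4}$ and $\ell_j=2\ln(1+j/m)$. Job $j$ has in level $k$ the quantum
\[
q_{j,k}=\lambda_{k+1}\cdot\min\Big\{\frac1\eps,\ 1+\frac{(\ell_j-Z_{j,k})^+}{\delta}\Big\},
\]
where the $Z_{j,k}$ are independent exponential random variables of mean $1$. When $j$ has received $q_{j,k}$ units of processing in level $k$, it moves to level $k+1$, unless it has signaled by then.
\item \textbf{Flush.} For $k\ge1$, whenever $\sigma_k$ first reaches a positive multiple of $16m\lambda_k$, all jobs of level $k-1$ move to level $k$. We call this a flush \emph{into} level $k$.
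\end{itemize}
At any one time we handle, in this order, completions, flushes by decreasing $k$, promotions, releases, and the decisions described next.

An \emph{event} of level $k$ is a time at which a job enters or leaves one of the levels $0,\dots,k$, or at which a round of level $k$ (defined below) ends. An event is a \emph{decision point} if afterwards $\mu_k>0$ and no round of level $k$ is in progress. Time $0$ is a decision point, too. A job is \emph{fresh} if it entered the level by release or promotion after the previous decision point. To \emph{split} a set of $2v$ jobs is to divide it uniformly at random into a first and a second half; we call $v$ the \emph{size} of the split.

Level $k$ maintains a set $W$ of witnesses. At a decision point with $N$ jobs, it does the following.
\begin{enumerate}
\item If $N<128m$, set $W=\emptyset$ and run the $\min\{\mu_k,N\}$ jobs of smallest index until the next event. Otherwise, let $w$ be the power of two with $4w\le N<8w$, so that $w>16m$, and continue.
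\item If at least $N/32$ jobs are fresh, replace $W$ by the $w/8$ fresh jobs of smallest index. We call this a \emph{renewal}. Otherwise, if the previous decision point started a round that succeeded, replace $W$ by the candidates of that round.
\item While $|W|>w$, split $W$ and keep the first half.
\item Start a \emph{round with parameter $w$}. Take the $2w$ jobs of smallest index outside $W$ and split them into $w$ \emph{candidates} and $w$ \emph{runners}. Share the offered machines equally among the runners that are still in the level. The round \emph{fails} as soon as at least $w/2$ runners have left the level. It \emph{succeeds} if, before it fails, each remaining runner has received $\lambda_k$ units in this round. A tie counts as a failure.
\end{enumerate}

\paragraph{Properties}
More than $w/2>m$ runners remain during a round, so the round uses all offered machines and no rate exceeds $1$. Every round removes a job from its level or uses at least $\lambda_k$ capacity, and flushes into level $k$ are at least $16\lambda_k$ apart. Hence every bounded interval contains finitely many events.

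We regard the variables $Z_{j,k}$ and the splits in level $k$ as the \emph{random choices of level $k$}. No rule of a level refers to a higher level, which gives our first observation.

\begin{observation}\label{obs:autonomy}
The random choices of the levels below $k$ determine the function $\sigma_k$, the jobs that enter level $k$, their entry times, and their progress on entry.
\end{observation}

Let $L=8\min\{1/\eps,\ 1+\ell_n/\delta\}$. The quanta of a job in levels $0,\dots,k$ sum to at most $L\lambda_k/2$. A job that signals in one of these levels therefore has $p_j\le2\alpha p_j\le L\lambda_k$.

\begin{observation}\label{obs:cap}
Every job receives at most $L\lambda_k$ units of processing in levels $0,\dots,k$.
\end{observation}

The last observation describes what happens between two decisions.

\begin{observation}\label{obs:between}
Every flush moves fewer than $m$ jobs. Let $\tau<\tau'$ be consecutive decision points of level $k$.
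\begin{enumerate}
\itemsep0pt
\item[(a)] Jobs that enter the level during $(\tau,\tau']$ are neither processed nor removed before the decision at $\tau'$.
\item[(b)] If no round starts at $\tau$, fewer than $m$ jobs are flushed into the level during $(\tau,\tau']$.
\item[(c)] If a round with parameter $w$ starts at $\tau$, then during $(\tau,\tau']$ the level is offered at most $w\lambda_k$ capacity, at most $w/8$ jobs are flushed into it, and only runners are processed or leave.
\end{enumerate}
If $\tau$ is the last decision point, the same holds for all later times.
\end{observation}

\begin{proof}
Just before a flush into level $k$ we have $\mu_k>0$, that is, $N_{<k}<m$. So the flush moves fewer than $m$ jobs.

Suppose that no round starts at $\tau$, and let $e$ be the next event. Either $e=\tau'$, or $\mu_k=0$ on $[e,\tau')$. Thus the level is not processed after $e$, and only at $e$ can a job be flushed into or out of it. A flush out of the level precedes all entries at $e$. This gives (a) and (b).

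Suppose that a round starts at $\tau$. It uses all offered capacity, at most $w\lambda_k$ in total, and no capacity is offered between its end and $\tau'$. The level keeps more than $m$ jobs, so it is not flushed out. At most $1+w/(16m)$ flushes go into it, and they bring at most $m+w/16\le w/8$ jobs. This gives (a) and (c).
\end{proof}

\section{Analysis of the Algorithm}\label{sec:analysis}

Fix an instance and an optimal schedule, and let $O(t)$ be the set of jobs that are available at time $t$ in that schedule. Let $G_k(t)$ be the number of large jobs in level $k$, and put $N_{-1}=0$. The analysis rests on two local statements. The first charges large jobs to the optimum, and the second charges all jobs to large jobs.

\begin{theorem}\label{thm:large}
At any time $t$ and for any finite set $K$ of levels,
\[
\sum_{k\in K}G_k(t)\le(4L+1)\,|O(t)|+128m\,|K|.
\]
\end{theorem}

\begin{theorem}\label{thm:witness}
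For every level $k$ and time $t$, there is a random variable $X_k(t)\ge0$, whose expectation is bounded by an absolute constant, such that
\[
N_k(t)\le660\,\big(G_k(t)+5m+X_k(t)\big)+\tfrac12N_{k-1}(t).
\]
\end{theorem}

We fix $t$ until Section~\ref{sec:sum}, where we integrate over time.

\subsection{Counting Large Jobs and the Proof of Theorem~\ref{thm:large}}

Let $U_k$ be the sum of $y_j(t)$ over all $j\in O(t)$ with $y_j(t)\le2L\lambda_k$. The contributions of one job to the quotients $U_k/\lambda_k$ form a geometric series whose first term is at most $2L$. Hence
\begin{equation}\label{eq:U}
\sum_{k\ge0}U_k/\lambda_k\le4L\,|O(t)|.
\end{equation}

\begin{lemma}\label{lem:volume}
Fix a level $k$ and a time $s\le t$, and call the jobs released in $[s,t]$ \emph{new}. Let $\Delta$ be the capacity in $[s,t]$ that is not spent on new jobs in levels $0,\dots,k$. Then the new jobs outside $O(t)$ have total remaining processing time at most $2\Delta+U_k$ at time $t$.
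\end{lemma}

\begin{proof}
Let $J$ be the set of new jobs, and let $a_j$ be the processing that $j$ has received in levels $0,\dots,k$ by time $t$. Then $\sum_{j\in J}a_j=m(t-s)-\Delta$. The optimum processes all of $J\setminus O(t)$ within $[s,t]$, so
\[
\sum_{j\in J\setminus O(t)}p_j(t)\le\sum_{j\in J\setminus O(t)}(p_j-a_j)\le\Delta+\sum_{j\in J\cap O(t)}a_j .
\]
Jobs with $y_j(t)\le2L\lambda_k$ contribute at most $U_k$ to the last sum. Every other job satisfies $a_j\le y_j(t)-a_j$ by Observation~\ref{obs:cap}. Finally, $\sum_{j\in J}(y_j(t)-a_j)\le\Delta$, because this work was done in higher levels.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Fix $k$, and count time $0$ as a flush into every level. Let $s_{k+2}=t$, and let $s_{k+1}$ be the last flush into level $k+1$ at or before $t$. For $i=k,\dots,1$, let $s_i$ be the last flush into level $i$ strictly before $s_{i+1}$, or $0$ if $s_{i+1}=0$. We apply Lemma~\ref{lem:volume} with $s=s_1$.

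By induction on $i\le k+1$, after the flush at $s_i$ the levels below $i$ contain only new jobs. Therefore, all capacity in $[s_i,s_{i+1}]$ that counts towards $\Delta$ is offered to level $i$. This is at most $16m\lambda_i$ by the choice of $s_i$. Hence $\Delta\le\sum_{i=1}^{k+1}16m\lambda_i\le64m\lambda_k$.

All jobs in level $k$ at time $t$ are new. By the lemma, at most $128m+U_k/\lambda_k$ of them are large and outside $O(t)$. We sum over $k\in K$, use~\eqref{eq:U}, and add $|O(t)|$.
\end{proof}

\subsection{Promoted Jobs}

We next show that few promoted jobs are small. The order in which jobs are promoted depends on the quanta in a complicated way. We therefore argue with the order in which they entered the previous level, which does not depend on their quanta in that level.

\begin{lemma}\label{lem:promoted}
For every level $k$, there is a random variable $X'\ge0$ with $\EX[X']=\cO(1)$ such that the following holds for every decision point $\tau\le t$ of level $k$. If $a$ jobs enter the level during $(\tau,t]$, then at most
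\[
5m+2\delta\big(a+N_{k-1}(t)\big)+X'
\]
of them enter by release or promotion and are small on entry.
\end{lemma}

\begin{proof}
Released jobs are large, so let $k\ge1$ and write $\lambda=\lambda_k$. Condition on the random choices of the levels below $k-1$. By Observation~\ref{obs:autonomy}, this fixes the jobs that enter level $k-1$ by time $t$, and their order of entry, with ties broken by index. It also fixes, for each such job $j$, the value $d_j$ of $\alpha p_j-y_j$ on entry. The quanta $q_j=q_{j,k-1}$ remain independent.

Call $j$ a \emph{survivor} if $q_j<d_j$. Only survivors are promoted, and a survivor can leave level $k-1$ only by entering level $k$. A survivor is \emph{bad} if less than $\lambda$ of it would remain after its quantum. We have $q_j=\min\{\lambda/\eps,\tilde q_j\}$, where
\begin{equation}\label{eq:quantum}
\Pr[\tilde q_j\le x]=\min\big\{1,\ e^{\delta(x/\lambda-1)-\ell_j}\big\}\qquad\text{for }x\ge\lambda .
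\end{equation}

Call $j$ \emph{exceptional} if $d_j<2\lambda$. Since $\lambda/\eps\ge2\lambda$, such a job survives with probability at most $e^{\delta-\ell_j}\le2(1+j/m)^{-2}$. These bounds sum to at most $2m$. The number $Y$ of exceptional survivors thus satisfies $\EX[e^Y]\le e^{2m(e-1)}\le e^{4m}$, and so $\EX[(Y-4m)^+]\le1$.

Now let $d_j\ge2\lambda$. A survivor with $q_j=\lambda/\eps$ is not bad, because more than $\eps p_j\ge\lambda$ of it remains. A survivor with $q_j\le d_j-\lambda$ is not bad either. By~\eqref{eq:quantum},
\[
\Pr[j\text{ is bad}\mid j\text{ survives}]\le\frac{\Pr[d_j-\lambda<\tilde q_j<d_j]}{\Pr[\tilde q_j<d_j]}\le1-e^{-\delta}\le\delta .
\]
Condition also on the set of survivors; the quanta are still independent. Let $b_i$ be the number of bad, non-exceptional jobs among the last $i$ survivors in the order of entry. Then
\[
\EX\Big[\max_{i\ge0}\,(b_i-2\delta i)\Big]\le\sum_{i\ge0}\EX\big[e^{b_i-2\delta i}\big]\le\sum_{i\ge0}e^{-(3-e)\delta i}=\cO(1).
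\]
We set $X'=(Y-4m)^++\max_{i\ge0}(b_i-2\delta i)$.

Let $\tau\le t$ be a decision point of level $k$. At time $\tau$, level $k-1$ has fewer than $m$ jobs. Every other job that is promoted to level $k$ during $(\tau,t]$ is among the survivors that entered level $k-1$ during $(\tau,t]$. These are the last $i$ survivors for some $i$. Each of them is in level $k-1$ at time $t$ or has entered level $k$ during $(\tau,t]$, so $i\le a+N_{k-1}(t)$. The number of jobs in question is at most $m+Y+b_i\le5m+2\delta i+X'$.
\end{proof}

\subsection{Witnesses and the Proof of Theorem~\ref{thm:witness}}

Fix a level $k$. For $s\le s'$, define the \emph{clock}
\[
c(s,s')=\big(\text{number of jobs entering level $k$ during }(s,s']\big)+\frac{\sigma_k(s')-\sigma_k(s)}{\lambda_k}.
\]
By Observation~\ref{obs:autonomy}, the clock is determined by the lower levels. We will show that the witnesses at time $t$ stem from splits that are close to $t$ on this clock. This permits a union bound over few splits, no matter how long the instance is.

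\begin{lemma}\label{lem:round}
Suppose that a round with parameter $w$ starts at time $\tau$ with $N$ jobs in the level. Suppose that at the next decision point $\tau'$ there are $N'$ jobs, fewer than $N'/32$ of which are fresh. Then $N'<9w$ and $c(\tau,\tau')\le2w$. If the round failed, then $N'\le N-w/8$.
\end{lemma}

\begin{proof}
Observation~\ref{obs:between} gives $N'\le N+w/8+N'/32$. With $N<8w$, we get $N'<9w$ and $c(\tau,\tau')\le w/8+N'/32+w\le2w$. After a failure, at least $w/2$ jobs have left. Then $\frac{31}{32}N'\le N-\frac38w$, and so $N'\le N+(N-12w)/31\le N-w/8$.
\end{proof}

Let $\eta_v=v^{-1/4}/32$. A split of size $v$ is \emph{balanced} if the fraction of large jobs in each half differs from the fraction in the whole set by at most $\eta_v$. It is \emph{recent} if it is made at a time $s\le t$ with $c(s,t)\le147v$. The size of a split is a power of two and at least the current parameter $w$. In particular, $v\ge32$, and the level has fewer than $8v$ jobs when the split is made. Summing over all possible sizes gives $\sum_v\eta_v<1/8$.

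\begin{lemma}\label{lem:splits}
Let $X''$ be the sum of all $v$ for which some recent split of size $v$ is not balanced. Then $\EX[X'']=\cO(1)$.
\end{lemma}

\begin{proof}
Condition on the random choices of the lower levels. Whether a split is recent is then determined before it is made. Let $s$ be the time of the first recent split of size $v$. Every failed round removes a job, and every successful round uses at least $\lambda_k$ capacity. Hence at most $8v+c(s,t)+1\le156v$ rounds start in $[s,t]$. Each comes with at most two splits of size $v$.

By Hoeffding's inequality for sampling without replacement~\cite{Hoe63}, a split of size $v$ is unbalanced with probability at most $2e^{-2\eta_v^2v}=2e^{-\sqrt v/512}$, conditioned on everything before it. Therefore $\EX[X'']\le\sum_vv\cdot312v\cdot2e^{-\sqrt v/512}=\cO(1)$.
\end{proof}

Let $\tau\le t$ be the last decision point up to time $t$, and let $N$ be the number of jobs in the level at time $\tau$. Let $F$ be the number of jobs that enter by release or promotion during $(\tau,t]$. We abbreviate $G=G_k(t)$ and $R=5m+2\delta N_{k-1}(t)+X'$.

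\begin{lemma}\label{lem:decision}
It holds that $N\le256\,(G+R+X'')+64F$.
\end{lemma}

\begin{proof}
Since $R\ge5m$, we may assume $N\ge134m$. Let $w$ be the parameter and $W$ the witness set of the round that starts at $\tau$. Consider the maximal sequence of consecutive decision points that ends with $\tau$ and in which every point starts a round.

Step~2 replaces the witness set at one of these points. Otherwise there is no renewal, and all rounds of the sequence before $\tau$ fail. By Observation~\ref{obs:between}(b), the first point then has fewer than $\frac{32}{31}\cdot129m<134m$ jobs, and Lemma~\ref{lem:round} gives $N<134m$.

Let $\tau^*$ be the last point at which Step~2 replaces the witness set, and let $W^*$ be the new set. Let $N^*$ and $w^*$ be the number of jobs and the parameter at $\tau^*$, and let $\tau^-$ be the preceding decision point. All rounds started in $[\tau^*,\tau)$ fail, and there is no renewal in $(\tau^*,\tau]$. By Lemma~\ref{lem:round}, each of these rounds decreases the number of jobs by at least $\frac1{16}$ of the amount by which it advances the clock. Moreover, $c(\tau,t)\le2w+F$. So every decision point $s\in[\tau^*,\tau]$ with $N_s$ jobs satisfies
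\begin{equation}\label{eq:clock}
N\le N_s\qquad\text{and}\qquad c(s,t)\le16N_s+F .
\end{equation}

If $\tau^*$ is a renewal, then $|W^*|=w^*/8$. Otherwise, $W^*$ consists of the $v$ candidates of a successful round started at $\tau^-$. In that case Lemma~\ref{lem:round} gives $N^*<9v$, and thus $v\ge w^*/2$. The parameters do not increase after $\tau^*$. In both cases,
\[
|W|=\min\{|W^*|,w\}\ge w/8\ge N/64 .
\]

The \emph{history} of $W$ consists of the splits in Step~3 that lead from $W^*$ to $W$ and, if $\tau^*$ is not a renewal, the split at $\tau^-$ that produced $W^*$. These splits have distinct sizes, each at least $|W|\ge N/64$. Consider a split of size $v$ in the history, made at time $s$. If it belongs to Step~3, then $N_s<8v$, and~\eqref{eq:clock} gives $c(s,t)\le128v+F$. If $s=\tau^-$, then Lemma~\ref{lem:round} and~\eqref{eq:clock} give $c(s,t)\le2v+144v+F$. So the split is recent unless $F>v$. We distinguish three cases.

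\textbf{Case 1:} Some split in the history is unbalanced. Let $v$ be its size. Then $F>v$ or $X''\ge v$, and the claim follows from $N\le64v$.

\textbf{Case 2:} The point $\tau^*$ is a renewal, and more than half of $W^*$ is small. Then more than $w^*/16>N^*/128$ jobs entered by release or promotion after $\tau^-$ and were small on entry. By Observation~\ref{obs:between}(a) and~\eqref{eq:clock}, at most $N^*+c(\tau^*,t)\le17N^*+F$ jobs enter during $(\tau^-,t]$. Lemma~\ref{lem:promoted} yields
\[
N^*/128\le R+34\delta N^*+2\delta F .
\]
Since $34\delta\le1/256$, we obtain $N\le N^*\le256R+F$.

\textbf{Case 3:} Neither of the above holds. If $\tau^*$ is a renewal, at least half of $W^*$ is large. Otherwise, more than half of the runners of the successful round were large when it started. As its split of size $v$ is balanced, at least a $(\frac12-2\eta_v)$-fraction of $W^*$ is large. Witnesses and candidates are not processed, so they keep their status. Hence at least a fraction $\frac12-2\sum_v\eta_v\ge\frac14$ of $W$ is large at time $t$. This gives $G\ge|W|/4\ge N/256$.
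\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:witness}]
By Observation~\ref{obs:between}, the jobs that entered during $(\tau,t]$ are still in the level and have not been processed in it. There are at most $N_k(t)$ of them, so Lemma~\ref{lem:promoted} gives $F\le G+R+2\delta N_k(t)$. At most $m+N/32$ of them were flushed in. With Lemma~\ref{lem:decision} and $m\le R$,
\[
N_k(t)\le2N+m+F\le512(G+R+X'')+m+129F\le642(G+R+X'')+258\delta N_k(t).
\]
Thus $N_k(t)\le660(G+R+X'')$. Since $660\cdot2\delta\le\frac12$, the theorem follows with $X_k(t)=X'+X''$.
\end{proof}

\subsection{Summing over Levels and the Proof of Theorem~\ref{thm:main}}\label{sec:sum}

It remains to bound the number of relevant levels. Let $S=\sum_jp_j\le\OPT$ and $\Lambda=\min\{p_{\max},S/m\}$, where $p_{\max}=\max_jp_j$. Fewer than $m$ jobs have $p_j>\Lambda$. Let $\kappa\ge0$ be the smallest level with $\lambda_\kappa\ge\Lambda$.

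\begin{lemma}\label{lem:top}
The levels above $\kappa$ always contain fewer than $3m$ jobs in total.
\end{lemma}

\begin{proof}
Only jobs with $p_j>\Lambda$ can be promoted out of level $\kappa$. We claim that some machine idles between any two consecutive flushes into level $\kappa+1$. When a machine idles, fewer than $m$ jobs are available. Since the last such time, at most one flush and fewer than $m$ promotions have brought jobs above level $\kappa$, so the claim implies the lemma.

Between the two flushes, the levels above $\kappa$ are offered at least $32m\Lambda$ capacity. If $\Lambda=S/m$, this exceeds the total work. If $\Lambda=p_{\max}$, no job enters these levels between the flushes. By induction over the flushes, they hold fewer than $3m$ jobs after the first one, and hence less than $3m\Lambda$ work. In both cases some capacity remains unused.
\end{proof}

Let $V_k=\sum_j\min\{p_j,L\lambda_k\}$. By Observation~\ref{obs:cap}, this bounds the total work done in levels $0,\dots,k$.

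\begin{lemma}\label{lem:levels}
If $\kappa=0$ or $L\lambda_\kappa\le x\Lambda$, where $x>0$, then $\sum_{k=0}^\kappa V_k\le\big(3+\log_2(1+x\min\{P,\frac nm\})\big)S$.
\end{lemma}

\begin{proof}
The case $\kappa=0$ is clear. Otherwise, fix a job $j$. The terms with $L\lambda_k\le p_j$ sum to at most $2p_j$, and there are at most $1+\log_2(1+x\Lambda/p_j)$ other terms. It remains to bound $\sum_jp_j\log_2(1+x\Lambda/p_j)$. This is at most $S\log_2(1+xP)$, because $\Lambda\le p_{\max}$. By concavity, it is also at most $S\log_2(1+x\Lambda n/S)\le S\log_2(1+xn/m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K(t)=\{k\le\kappa\mid N_{\le k}(t)\ge m\}$. This is an interval of levels, and the levels up to $\kappa$ outside it contain fewer than $m$ jobs in total. We sum Theorem~\ref{thm:witness} over $K(t)$, move the terms $\frac12N_{k-1}(t)$ to the left, and apply Theorem~\ref{thm:large} and Lemma~\ref{lem:top}. This gives
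\begin{equation}\label{eq:local}
|A(t)|=\cO\Big(\min\{m,|A(t)|\}+L\,|O(t)|+m\,|K(t)|+\sum_{k\in K(t)}X_k(t)\Big),
\end{equation}
which is trivial if $|A(t)|<m$. The first two terms integrate to $S$ and $L\cdot\OPT$. While $k\in K(t)$, all machines work on levels $0,\dots,k$. So the third term integrates to at most $\sum_{k\le\kappa}V_k$.

For the last term we need a set of times that does not depend on the random choices. Let $T_k$ be the closure of the set of busy times of one non-idling machine that receives a job of length $\min\{p_j,L\lambda_k\}$ at each time $r_j$. This set has measure $V_k$. Suppose that $k\in K(t)$, and let $[s,t]$ be the maximal interval ending in $t$ on which $N_{\le k}>0$. During this interval, jobs released in $[s,t]$ are processed in levels $0,\dots,k$ at a total rate of at least $1$. Thus $\sum_{j:\,r_j\in[s,t]}\min\{p_j,L\lambda_k\}\ge t-s$, and $t\in T_k$. Hence the expected integral of the last term is at most
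\[
\sum_{k\le\kappa}\int_{T_k}\EX[X_k(t)]\,dt=\cO\Big(\sum_{k\le\kappa}V_k\Big).
\]
Lemma~\ref{lem:levels} applies with $x=2L$. Integrating~\eqref{eq:local} therefore bounds the expected total flow time by $\cO(L+\log\min\{P,\frac nm\})\cdot\OPT$. Finally, $L=\cO(\min\{1/\eps,\log\frac nm\})$.
\end{proof}

\section{Conclusion}

For randomized algorithms, the cost of learning processing times late and the cost of parallel machines add up. For deterministic algorithms they multiply, although on one machine the two kinds of algorithms have exactly the same ratio.

We made no attempt to optimize the constant in Theorem~\ref{thm:main}, and it is very large. We also leave open the optimal ratios for $P<(1-\alpha)^{-3}$, and whether the bounds can be achieved without migration.

\appendix

\section{A Deterministic Algorithm}\label{app:det}

\begin{theorem}\label{thm:det-ub}
For every $\alpha\in[0,1)$ and $m\ge1$, there is a deterministic $\alpha$-clairvoyant algorithm with competitive ratio $\cO(\frac1{1-\alpha}\log\min\{P,\frac nm\})$.
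\end{theorem}

\begin{proof}
We use the levels of Section~\ref{sec:algo} with the quanta $q_{j,k}=\lambda_{k+1}/\eps$ and without flushes. Each level gives its machines to the jobs that entered it first. Observation~\ref{obs:cap} holds with $L=8/\eps$. So do~\eqref{eq:U} and Lemma~\ref{lem:volume}, which use no other property of the algorithm.

A job that has been processed in its level stays among the first $m$ jobs of that level. Every other job is large. For $k=0$ this follows from $p_j\ge1$. For $k\ge1$, the job has received at least $\lambda_k/\eps$ units without a signal, so more than $\eps p_j\ge\lambda_k$ of it remains.

Now let $\kappa\ge0$ be the smallest level with $\lambda_{\kappa+1}/\eps\ge\Lambda$, and define $K(t)$ as before. Fewer than $m$ jobs ever pass level $\kappa$. For $k\in K(t)$, let $[s,t]$ be the maximal interval ending in $t$ on which $N_{\le k}\ge m$. Fewer than $m$ jobs released before $s$ are in levels $0,\dots,k$ during this interval. Thus $\Delta\le mL\lambda_k$ in Lemma~\ref{lem:volume}, and level $k$ has at most $2m+2mL+U_k/\lambda_k$ jobs outside $O(t)$. Summing with~\eqref{eq:U} gives
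\[
|A(t)|\le2\min\{m,|A(t)|\}+(4L+1)|O(t)|+(2L+2)\,m\,|K(t)|.
\]
The term $m|K(t)|$ integrates to at most $\sum_{k\le\kappa}V_k$. The proof of Lemma~\ref{lem:levels} does not depend on the choice of $\kappa$, and its hypothesis holds with $x=8$. The theorem follows by integration.
\end{proof}

\section{Lower Bounds}\label{app:lowerbounds}\label{app:lb}

In this section $\eps=1-\alpha$, and we no longer assume $\alpha\ge\frac12$. All constructions end with a long stream of unit jobs, a standard device~\cite{MPT94}. For a time $D$, let $\Phi(D)=\sum_{j\in A(D)}\min\{1,p_j(D)\}$.

\begin{proposition}[Stream of unit jobs]\label{prop:stream}
Suppose that $n_0$ jobs of processing time at most $p$ are released before time $D$, and that some schedule leaves at most $g$ of them unfinished at time $D$. Let $\Phi$ be the algorithm's value of $\Phi(D)$ for these jobs. Release $m$ unit jobs at each of the times $D,D+1,\dots,D+M-1$. Then the algorithm has total flow time at least $M\Phi$, whereas $\OPT\le(g+m)M+n_0(D+\lceil g/m\rceil p)$.
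\end{proposition}

\begin{proof}
The function $\Phi(\cdot)$ decreases at rate at most $m$ and increases by $m$ at each release time of the stream. So $|A(t)|\ge\Phi(t)\ge\Phi$ on $[D,D+M)$. The other schedule runs the unit jobs on arrival and its $g$ remaining jobs afterwards.
\end{proof}

\subsection{Deterministic Lower Bound}

\begin{theorem}\label{thm:det-lb}
Let $m\ge2$, $0<\eps\le\frac1{300}$ and $P\ge\eps^{-3}$. Every deterministic $\alpha$-clairvoyant algorithm has competitive ratio $\Omega(\frac{\log P}\eps)$ on instances with processing times in $[1,P]$.
\end{theorem}

We use the feasibility criterion of Horn~\cite{Hor74}, with time reversed. Jobs released in $[0,D]$ can all be completed by time $D$ on $m$ machines if and only if
\begin{equation}\label{eq:horn}
\sum_j\big(p_j-(s-r_j)^+\big)^+\le m(D-s)\qquad\text{for all }s\in[0,D].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:det-lb}]
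Let $\gamma=300\eps\le1$ and $h=\lfloor\ln(\eps^2P)/\gamma\rfloor\ge\frac{\ln P}{6\gamma}$. There are $h$ consecutive phases, starting at time $0$. Phase $i$ starts at time $\tau_i$ and has length $3b_i$, where $b_i=(1+\gamma)^{h-i}/\eps$. Let $D$ be the end of phase $h$. Then
\begin{equation}\label{eq:phases}
D-\tau_i\le\frac{6b_i}\gamma=\frac{b_i}{50\eps}\qquad\text{and}\qquad b_i\ge\frac{1+\gamma(h-i)}\eps\ge300(h-i+1).
\end{equation}

At time $\tau_i$ we release $2m$ jobs. At time $\tau_i+b_i$, we call the $\lfloor m/2\rfloor$ least processed of them \emph{long} and the others \emph{short}. At that time, each long job has received at most $mb_i/(\frac32m)=\frac23b_i$ units. Let $x_j$ be the processing that $j$ has received by time $\tau_i+b_i$ if it is short, and by time $D$ if it is long. At that moment we fix $p_j=x_j/\alpha+1$. Since $\alpha p_j>x_j$, no job signals before its processing time is fixed.

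We have $1\le p_j\le2D+1\le e^{\gamma h}/\eps^2\le P$. Write $p_j=x_j+e_j$, so that $1\le e_j\le2\eps x_j+1$. The long jobs show that $\Phi(D)\ge\lfloor m/2\rfloor h$. We claim that all jobs can be completed by time $D$. Proposition~\ref{prop:stream} with $g=0$ and large $M$ then gives a ratio of $\Omega(h)$, as desired.

To verify~\eqref{eq:horn}, fix $s$ and let $z_j$ be the term of job $j$. Consider the \emph{reduced schedule}: the algorithm's schedule up to time $D$, in which every job is processed only for its first $x_j$ units. Let $f_j$ be the processing that $j$ receives in it after time $s$. Then $z_j\le f_j+e_j$ for every job.

Call phase $i$ \emph{settled} if $s\ge\tau_i+2b_i$. A short job of a settled phase has $p_j\le2b_i$, and so $z_j=0$. A long job of a settled phase has $x_j-f_j\le s-r_j-b_i/3$. By~\eqref{eq:phases}, it also has $e_j\le b_i/25+1\le b_i/6$. Hence
\begin{equation}\label{eq:gain}
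z_j\le(f_j-b_i/6)^+ .
\end{equation}
If all phases are settled, then $\sum_jz_j\le\sum_jf_j\le m(D-s)$.

Otherwise, let $i$ be the first phase that is not settled, and let $I=[\tau_i+2b_i,\tau_i+3b_i]\subseteq[s,D]$. During $I$, the reduced schedule processes only long jobs of phases $1,\dots,i$. Those of phase $i$ use at most half of the capacity. So at least $mb_i/2$ capacity in $I$ is idle or spent on long jobs of earlier phases. If such a job receives $a_j\le b_i$ units during $I$, then~\eqref{eq:gain} gives $f_j-z_j\ge\min\{f_j,b_i/6\}\ge a_j/6$. Therefore
\[
\sum_jz_j\le m(D-s)-\frac{mb_i}{12}+\sum_{j:\,r_j\ge\tau_i}e_j .
\]
By~\eqref{eq:phases}, the last sum is at most $2\eps m(D-\tau_i)+2m(h-i+1)\le mb_i(\frac1{25}+\frac1{150})<mb_i/12$. This proves~\eqref{eq:horn}.
\end{proof}

\subsection{Randomized Lower Bounds}

By Yao's principle, it suffices to give distributions of finite support on which every deterministic algorithm performs badly. A \emph{batch with unit $u$ and cap $c$} is a set of jobs that are released together and have independent processing times $u\cdot\min\{\Gamma_j,c\}$, where $\Gamma_j$ is a positive integer with $\Pr[\Gamma_j>x]=2^{-x}$ for all integers $x\ge0$. The next lemma says that the last jobs of a batch to signal are close to their signals, however the algorithm selects them.

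\begin{lemma}\label{lem:overshoot}
Let $0<\alpha<1$. Fix a deterministic algorithm and all jobs released before a batch with unit $u$, and release nothing after the batch. Let $\tau$ be the first time, from the release of the batch on, at which at most $g$ of its jobs have not signaled. Let $Z=\sum_j(\alpha p_j-y_j(\tau))^+$, where the sum is over the batch, and let $Z=0$ if there is no such time. Then $\EX[Z]\le2ug$.
\end{lemma}

\begin{proof}
Fix a job $j$ and all other processing times. Consider the run in which $j$ never signals. If $\tau$ does not exist in this run, then $j$ contributes nothing to $Z$. Otherwise, let $a$ be the value of $y_j(\tau)$ in this run. The true run agrees with it until $j$ signals. Thus $j$ has not signaled at time $\tau$ if and only if $\alpha p_j>a$, and then it contributes $\alpha p_j-a$. For every integer $x\ge0$,
\[
\Pr[\alpha p_j>a+ux]\le\Pr[p_j>a/\alpha+ux]\le2^{-x}\Pr[\alpha p_j>a].
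\]
So the expected contribution of $j$ is at most $2u$ times the probability that it has not signaled at time $\tau$. These probabilities sum to at most $g$.
\end{proof}

In both proofs below, the next release after a batch occurs at a time that depends on the processing times. Up to that time, the algorithm behaves as if nothing were released after the batch, so the lemma applies.

\begin{proof}[Proof of Theorem~\ref{thm:single}]
The case $\alpha=0$ is trivial. Otherwise, let $g=\lceil1/\eps\rceil-1$, so that $g\eps<1$.

A \emph{phase} starts with a batch of $\nu\ge1/\eps$ jobs with unit $u$ and cap $\nu$. Let $p^*$ be the largest processing time in the batch. The phase lasts for the total processing time of the batch minus $p^*$. A clairvoyant schedule thus completes all but one job of the batch within the phase. At the end of the phase, every schedule has at least $p^*$ work left on the batch.

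Suppose that, at the end of the phase, the algorithm has at most $g$ jobs of the batch with remaining processing time at least $u/\nu$. A job that has not signaled has more than $\eps u\ge u/\nu$ left. So the time $\tau$ of Lemma~\ref{lem:overshoot} has been reached. From then on, job $j$ has at most $\eps p^*+(\alpha p_j-y_j(\tau))^+$ left. The jobs with less than $u/\nu$ left contribute at most $u$ in total. Hence
\[
p^*\le u+g\eps p^*+Z,\qquad\text{that is,}\qquad(1-g\eps)\,\frac{p^*}u\le1+\frac Zu .
\]
As $\nu\to\infty$, the ratio $p^*/u$ tends to infinity in probability, while $\EX[Z/u]\le2g$. So this event has probability $o(1)$, uniformly over all algorithms and all earlier jobs.

Now run $h$ independent phases one after another, where phase $i$ has unit $u_i=(4\nu^3)^{h-i+1}$, and let $u_{h+1}=1$. Let $D$ be the end of the last phase. Phase $i$ has length at most $\nu^2u_i$, so the phases after it last at most $2\nu^2u_{i+1}$ in total. A job with at least $u_i/\nu=4\nu^2u_{i+1}$ left at the end of phase $i$ therefore has at least $1$ left at time $D$. Thus $\EX[\Phi(D)]\ge(1-o(1))(g+1)h$, whereas a clairvoyant schedule has $h$ jobs left. Proposition~\ref{prop:stream} with $M\to\infty$ gives a ratio of at least $(1-o(1))(g+1)h/(h+1)$. We let $\nu\to\infty$ and then $h\to\infty$.
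\end{proof}

\begin{theorem}\label{thm:rand-lb}
Let $m\ge1$, and let $B$ be an integer with $2\le B\le\frac1{1-\alpha}$. Every randomized $\alpha$-clairvoyant algorithm has competitive ratio $\Omega(B)$ on instances with processing times in $[1,B^2]$ and $n/m\le2^{\cO(B)}$.
\end{theorem}

\begin{proof}
Earlier signals only help the algorithm, so we may assume $\eps=1/B$. At time $0$, release a batch of $2^{B+3}m$ jobs with unit $B$ and cap $B$. Let $mD$ be the total processing time of all but the $m$ largest jobs. Since $D\ge B^2$, these jobs can be completed by time $D$, by~\eqref{eq:horn}.

The number of jobs with processing time $B^2$ has mean $16m$ and variance at most $16m$. By Chebyshev's inequality, it is at least $m$ with probability at least $\frac9{10}$. In that case the algorithm has at least $mB^2$ work left at time $D$. By Lemma~\ref{lem:overshoot} with $g=\lfloor mB/40\rfloor$ and Markov's inequality, $Z\le mB^2/2$ with probability at least $\frac9{10}$. Suppose that both events occur.

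A job that has not signaled has more than $\eps B=1$ left. If there are more than $g$ such jobs at time $D$, then $\Phi(D)\ge mB/40$. Otherwise $\tau\le D$, and $p_j(D)\le B+(\alpha p_j-y_j(\tau))^+$ for every job. This gives
\[
\Phi(D)\ge\frac1B\sum_j\min\{B,p_j(D)\}\ge\frac{mB^2-Z}B\ge\frac{mB}2 .
\]
Hence $\EX[\Phi(D)]\ge mB/50$. For a suitable $M=2^{\cO(B)}$, Proposition~\ref{prop:stream} gives $\OPT\le3mM$, and the ratio is at least $B/150$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nc}]
The upper bound is Theorem~\ref{thm:main} with $\alpha=1$. The lower bound is Theorem~\ref{thm:rand-lb} with $B=\Theta(\log\frac nm)$; it is trivial if $n/m$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parallel}]
The upper bounds are Theorems~\ref{thm:main} and~\ref{thm:det-ub}. For $m\ge2$, every randomized algorithm has ratio $\Omega(\log P)$, even if it is clairvoyant~\cite{LR07}. This proves both lower bounds if $\eps>\frac1{300}$. For $\eps\le\frac1{300}$, the randomized bound follows by adding Theorem~\ref{thm:rand-lb} with $B=\lfloor1/\eps\rfloor$, and the deterministic bound is Theorem~\ref{thm:det-lb}.
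\end{proof}

\end{document}
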